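\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\sS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\co}{^\complement}
\newcommand{\lc}{{\sqcap}}

\begin{document}
\title{The structure of $k$-separations of infinite matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Aigner-Horev, Diestel and Postle described the 2-separations of a connected infinite matroid by a unique tree. We extend their theorem to separations of every finite order. For every $k$, every connected matroid has a tree-decomposition of adhesion at most $k$, with flowers at some of its nodes, that displays up to equivalence all non-trivial separations of all robust tangles of order at most~$k$. The tree of each tangle is unique. A second decomposition displays all the separations of these tangles, trivial or not, up to 15 elementary steps, whatever the value of~$k$.
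\end{abstract}

\section{Introduction}

Cunningham and Edmonds~\cite{CE} showed that the 2-separations of a finite connected matroid are arranged along a unique tree, whose nodes stand for 3-connected matroids, circuits and cocircuits. Aigner-Horev, Diestel and Postle~\cite{ADP} proved this for all infinite matroids in the sense of~\cite{Axioms}. Bowler, Carmesin and Postle~\cite{BCP} then found the information at the ends of the tree that is needed to recover the matroid.

For finite matroids the theory goes well beyond order~2. Oxley, Semple and Whittle~\cite{OSW} displayed the non-sequential 3-separations of a 3-connected matroid, up to equivalence, by a tree in which crossing separations are collected in \emph{flowers}, and they proved a uniqueness theorem for this tree~\cite{OSW2}. Aikin and Oxley~\cite{AO4} treated the 4-separations of 4-connected matroids. Clark and Whittle~\cite{CW} obtained such a tree for any one robust tangle of any order, and Clark~\cite{Clark} obtained a single tree for all the robust maximal tangles.

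Elm~\cite{Elm} began to extend this theory to infinite matroids. She constructed maximal generalized flowers, proved that matroids have no infinite daisies, and described an abstract tree-like structure on the separations that distinguish tangles, taken up to a coarser equivalence. See also~\cite{EH}. To our knowledge, no infinite version of the decomposition theorems above was known for any order greater than~2.

In this paper we prove one for all orders and all connected matroids. We also bound the distance between an arbitrary separation and a displayed one by an absolute constant, which appears to be new for finite matroids too. (An approximate decomposition for the vertex-connectivity of graphs was recently given in~\cite{BCKP}.)

\subsection{Connectivity and tangles}

Let $M$ be a matroid on $E$, and write $X\co:=E\sm X$. The \emph{connectivity} $\lambda(X)\in\mathbb N\cup\{\infty\}$ is the number of elements that have to be deleted from the union of a base of $M|X$ and a base of $M|X\co$ to leave a base of~$M$. Bruhn and Wollan~\cite{BW} proved that $\lambda$ is well defined, submodular, and the same for $M$ and~$M^*$. We call $(X,X\co)$ a \emph{separation of order} $\lambda(X)+1$, with no condition on the sizes of its sides. The matroid is \emph{$k$-connected} if $\lambda(X)\ge\min\{|X|,|X\co|,k-1\}$ for all~$X$; it is connected if and only if it is 2-connected.

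A \emph{tangle of order} $k\ge2$ is a collection $\T$ of sets $X$ with $\lambda(X)<k-1$ that contains $X$ or $X\co$ for every such~$X$, and of which no three members cover~$E$. (The usual further axiom on singletons will not be needed.) It is \emph{robust} if no eight members cover~$E$. Subsets of members of $\T$ are \emph{weak}, and all other sets are \emph{strong}. Put
\[
\sS=\sS(\T):=\{X\se E:\lambda(X)\le k-1\}.
\]
For example, if $M$ is $k$-connected and $|E|>8(k-2)$, then the sets of size at most $k-2$ form a robust tangle $\T_k$ of order~$k$.

Let $X,X'\in\sS$, one containing the other. We say that $X'$ arises from $X$ by a \emph{shift} if $X\triangle X'$ is the union of a family of weak sets such that $X\triangle W\in\sS$ for the union $W$ of every subfamily. Two sets \emph{differ by a shift} if one arises from the other in this way. Let $d(X,Y)$ be the least length of a sequence from $X$ to $Y$ in which consecutive sets differ by a shift. The sets $X,Y$ are \emph{equivalent}, $X\sim Y$, if $d(X,Y)$ is finite. A set is \emph{trivial} if it is equivalent to $\emptyset$ or to~$E$. When $M$ is finite, a shift can be made one weak set at a time, so the non-trivial sets are the sides of the non-sequential separations of~\cite{CW}, with the same equivalence.

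Two sets are \emph{nested} if one of them, or its complement, is contained in the other or in its complement. We say that two non-trivial sets \emph{cross} if they are not equivalent to nested sets. A non-trivial set is \emph{good} if it crosses no non-trivial set.

\subsection{Tree-decompositions}

A \emph{flower} of $\T$ is a partition of $E$ into \emph{petals} that is of one of the following two kinds.
\begin{itemize}
\item In an \emph{anemone}, every union of petals lies in~$\sS$, and $E$ can be partitioned into four strong unions of petals. There may be infinitely many petals, and petals may be weak.
\item In a \emph{daisy}, there are finitely many petals, at least three. They are strong and cyclically ordered, and a union of petals lies in $\sS$ if and only if it is an interval. (We count $\emptyset$ and $E$ as intervals.)
\end{itemize}
A flower \emph{displays} those unions of its petals that lie in~$\sS$.

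As in~\cite{ADP}, a \emph{tree-decomposition} consists of a tree $T$ and a partition $(R_v)_{v\in T}$ of $E$ into possibly empty parts. An edge $e$ of $T$ has two \emph{sides}, the unions of the parts in the two components of $T-e$. The \emph{adhesion} is the supremum of the orders of these separations. The \emph{branches} at a node $v$ are the sides away from $v$ of the edges at~$v$.

In a \emph{decomposition with flowers}, every edge is in addition assigned to a robust tangle~$\T$, and its sides are required to be strong members of $\sS(\T)$. Moreover, some nodes carry a flower of a robust tangle, at most one for each node, such that every branch at that node lies within a petal. We speak of $\T$-edges and $\T$-flowers. The sets \emph{displayed for}~$\T$ are $\emptyset$, $E$, the sides of the $\T$-edges, and the sets displayed by the $\T$-flowers. The decomposition is \emph{complete for}~$\T$ if every set in $\sS(\T)$ is equivalent to a set displayed for~$\T$. It is \emph{irredundant for}~$\T$ if
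\begin{enumerate}
\item[(I1)] the sides of $\T$-edges are non-trivial, and those of distinct $\T$-edges are inequivalent; and
\item[(I2)] every $\T$-flower displays two crossing sets, and each non-trivial set it displays either crosses another such set or is equivalent to a side of a $\T$-edge.
\end{enumerate}

\subsection{Statement of results}

\begin{theorem}\label{main}
Let $M$ be a connected matroid, finite or infinite, and let $k\ge2$.
\begin{enumerate}
\item[\rm(i)] $M$ has a decomposition with flowers, of adhesion at most~$k$, that is complete and irredundant for every robust tangle of order at most~$k$.
\item[\rm(ii)] Take two decompositions that are complete and irredundant for a robust tangle~$\T$, and contract all edges other than the $\T$-edges. Then there is an isomorphism between the resulting trees under which corresponding sides of edges are equivalent. The sides of the edges of either tree represent every equivalence class of good sets exactly once.
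\end{enumerate}
\end{theorem}

All our notions depend only on~$\lambda$, so the same decomposition serves for $M$ and~$M^*$. For $k=2$ the only tangle is $\{\emptyset\}$, and equivalence is equality. The tree in Theorem~\ref{main} is then that of \cite[Theorem~1.1]{ADP}, with an extra leaf for each element of~$M$. The following special case is the closest in form to that theorem. For $k=3$ and $k=4$ it extends the theorems of \cite{OSW} and~\cite{AO4} to infinite matroids.

\begin{corollary}\label{kconn}
Every $k$-connected matroid with more than $8(k-2)$ elements has a complete and irredundant decomposition for $\T_k$ all whose edges have order~$k$. It is unique in the sense of Theorem~\ref{main}\,(ii). At a node without a flower, every non-trivial set that is a union of branches and of elements of the part is equivalent to a branch or to the complement of a branch.
\end{corollary}

Theorem~\ref{main}, like its finite predecessors, says nothing about trivial separations and does not tell equivalent ones apart. Yet a single equivalence class can contain a fan of any length. If we give up irredundancy, this structure can be displayed as well.

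\begin{theorem}\label{bounded}
For every $k\ge2$, every connected matroid has a decomposition with flowers, of adhesion at most~$k$, such that for every robust tangle $\T$ of order at most $k$, every set in $\sS(\T)$ is within $15$ shifts of a set displayed for~$\T$.
\end{theorem}

We have not optimized the constant. In Section~\ref{sec:sharp} we show that `eight' cannot be lowered in the definition of robustness, and that shifts must be allowed to move infinitely many weak sets at once.

\section{Definitions, and outline of proof}\label{sec:outline}

The construction for a single tangle uses only the following properties of~$\lambda$, which we prove in Section~\ref{sec:limit}.

\begin{lemma}\label{props}
The connectivity function of a matroid satisfies the following.
\begin{enumerate}
\item[\rm(L1)] $\lambda(\emptyset)=0$, $\lambda(X)=\lambda(X\co)$, and $\lambda$ is submodular.
\item[\rm(L2)] If $\lambda(X)\ge m\in\mathbb N$, there is a finite set $F$ such that $\lambda(Z)\ge m$ whenever $Z\cap F=X\cap F$.
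\item[\rm(L3)] Let $S_1\supseteq S_2\supseteq\cdots$ have empty intersection, let $S_1,Y,Z$ be disjoint, and let $\lambda(S_i\cup Y)$ be bounded. Then for all large $i$,
\begin{enumerate}
\item[\rm(a)] $\lambda(S_i)\le\lambda(S_i\cup Y)$;
\item[\rm(b)] $\lambda(S_i)+\lambda(S_i\cup Z)\le\lambda(S_i\cup Y)+\lambda(S_i\cup Y\cup Z)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

By (L2), $\sS$ is closed in the product topology on~$2^E$. In particular it is closed under unions and intersections of chains.

Until Section~\ref{sec:combine} we fix a robust tangle $\T$ of order $k$ and put $n:=k-1$. A set is \emph{proper} if it and its complement are strong; then its connectivity is at least~$n$. A set is \emph{large} if it is not the union of two weak sets. The tangle is \emph{rich} if $\sS$ contains a large set with large complement. A set $Y$ \emph{divides} $P$ if $P\cap Y$ and $P\sm Y$ are both non-empty, and \emph{splits} $P$ if they are both strong.

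\subsection{A tree for one tangle}

The finite proofs in~\cite{OSW,CW} start from a maximal partial tree. We instead grow the tree from a root edge by an explicit rule, and use (L3) to show that nothing is left over at its ends. This takes Sections~\ref{sec:props}--\ref{sec:tree}.

\begin{proposition}\label{single}
Let $\lambda\colon 2^E\to\mathbb N\cup\{\infty\}$ satisfy {\rm(L1)--(L3)}, and let $\T$ be a robust tangle of~$\lambda$. There is a decomposition with flowers, all its edges and flowers belonging to~$\T$, in which every set in $\sS$ is within $12$ shifts of a displayed set.
\end{proposition}

\subsection{Reducing and combining the trees}

Call a decomposition \emph{tidy for} $\T$ if
\begin{enumerate}
\item[(T1)] the sides of all $\T$-edges are large; and
\item[(T2)] for every petal $P\not\sim\emptyset$ of a $\T$-flower, at the node $u$ say, there is a $\T$-edge whose side away from $u$ is equivalent to~$P$.
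\end{enumerate}

\begin{proposition}\label{reduce}
Let $\D$ be a decomposition with flowers, all its edges and flowers belonging to~$\T$, in which every set in $\sS$ is within $c$ shifts of a displayed set. Then there are tidy decompositions $\D'$ and $\D''$ for~$\T$, displaying only sets that $\D$ displays, such that
\begin{enumerate}
\item[\rm(i)] every set in $\sS$ is within $c+1$ shifts of a set displayed by~$\D'$;
\item[\rm(ii)] $\D''$ is complete and irredundant.
\end{enumerate}
\end{proposition}

This is proved in Section~\ref{sec:unique}, together with uniqueness. In Section~\ref{sec:combine} we use tidiness to insert the tree of each tangle of order $k$ at a node of the tree built for the lower orders.

We shall often use the following consequence of the requirement that branches lie within petals:
\begin{equation}\label{nested}
\text{two displayed sets are nested unless one flower displays them both.}
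\end{equation}

\section{Properties of $k$-separations}\label{sec:props}

\subsection{Limits of nested separations}\label{sec:limit}

The alternation of contraction and deletion in the proof of (L3) is in the spirit of the proof of \cite[Proposition~2.1]{ADP}.

\begin{proof}[Proof of Lemma~\ref{props}]
For (L1) see~\cite{BW}. By the definition of~$\lambda$, extending a base of $M/B\co$ to a base of $M|B$ adds exactly $\lambda(B)$ elements. For disjoint sets $A,B$ put $\lc(A,B):=\lambda_{M|(A\cup B)}(B)$, and let $\lc^*$ be the same function for~$M^*$. Thus $\lc(A,B)=0$ if and only if no circuit in $A\cup B$ meets both $A$ and~$B$. Extend a base of $M/B\co$ first to a base of $(M/A)|B$, and then to one of $M|B$. This shows that, for every partition $(A,B,C)$ of~$E$,
\begin{equation}\label{add}
\lambda(B)=\lc(A,B)+\lambda_{M/A}(B)=\lc(A,B)+\lc^*(B,C).
\end{equation}
By symmetry and duality it follows that connectivity does not increase in minors. In particular $\lc$ is monotone.

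For (L2), let $I$ be a base of $M/X\co$ and $J$ a base of $M|X\co$, so that $B=I\cup J$ is a base of~$M$. Choose $A\se X\sm I$ of size $m$ with $I\cup A$ independent, and extend $I\cup A$ to a base $B'\se B\cup A$ of~$M$. As $B'\sm B=A$ is finite, the set $A':=B\sm B'\se J$ has size~$m$ too \cite[Lemma~3.7]{Axioms}. Both $A$ and $A'$ are bases of the minor $N=(M/(B\cap B'))|(A\cup A')$, so $\lambda_N(A)=m$. Hence $F=A\cup A'$ is as required.

Suppose (L3a) fails. Passing to a subsequence, we get a counterexample with $\lambda(S_i\cup Y)=m<\lambda(S_i)$ for all~$i$. Choose one with $m$ minimum, over all matroids. Put $X_i:=(S_i\cup Y)\co$. For fixed~$i$, the numbers $\lc(X_i,S_j\cup Y)$ are non-increasing in~$j$, so they are eventually equal to some $p\le m$. By \eqref{add}, for all large $j$ we have
\[
\lambda_{M/X_i}(S_j\cup Y)=m-p<\lambda_{M/X_i}(S_j).
\]
So $p=0$ by the minimality of~$m$. The same holds in~$M^*$. Passing to a subsequence again, we may assume that
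\[
\lc(X_i,S_{i+1}\cup Y)=\lc^*(X_i,S_{i+1}\cup Y)=0\quad\text{for all }i.
\]
Let $D$ be the union of the sets $S_i\sm S_{i+1}$ with $i$ odd, and let $C:=(D\cup Y)\co$. A circuit in $C\cup Y$ that meets $Y$ lies in $X_i\cup S_{i+1}\cup Y$, and hence in $S_{i+1}\cup Y$, for every odd~$i$. So it lies in~$Y$. Thus $\lc(C,Y)=0$. Dually, using even~$i$, we get $\lc^*(D,Y)=0$. Now $\lambda(Y)=0$ by~\eqref{add}, and so $\lambda(S_i)\le\lambda(S_i\cup Y)+\lambda(Y\co)=m$, a contradiction.

Finally, expanding $\lambda(Z)$, $\lambda(A)$ and $\lambda((A\cup Z)\co)$ by \eqref{add} gives
\[
\lambda_{M/Z}(A)+\lambda_{M\sm Z}(A)+\lambda(Z)=\lambda(A)+\lambda(A\cup Z)
\]
for all $A$ disjoint from~$Z$. So (L3b) follows from (L3a) for $M/Z$ and $M\sm Z$.
\end{proof}

The authors of \cite{ADP} ask whether their Proposition~2.1 extends to higher orders. It does in the following form. If $X_1\supsetneq X_2\supsetneq\cdots$ have connectivity less than $k$ and are nested with all sets of connectivity less than~$k$, then $Y:=\bigcap X_i$ is empty. Indeed, $\lambda(X_i\sm Y)<k$ for large $i$ by (L3a), and if $Y\ne\emptyset$ then $X_i\sm Y$ is not nested with~$X_{i+1}$.

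\subsection{Uncrossing and shifts}

From here to the end of Section~\ref{sec:tree} we use only (L1)--(L3). The \emph{quadrants} of $X$ and $Y$ are the sets $X\cap Y$, $(X\cup Y)\co$, $X\sm Y$ and $Y\sm X$. The first two are \emph{opposite}, and so are the last two. By (L1), the connectivities of opposite quadrants sum to at most $\lambda(X)+\lambda(Y)$.

\begin{lemma}[Corner lemma]\label{corner}
Let $X,Y\in\sS$ with $X$ proper. If a quadrant of $X$ and $Y$ is strong, then the opposite quadrant lies in~$\sS$.
\end{lemma}

\begin{proof}
The complement of the strong quadrant contains $X$ or~$X\co$. So that quadrant is proper, and has connectivity at least~$n$.
\end{proof}

We refer to this as \emph{uncrossing}. Thus $X\cup Y\in\sS$ if $X\cap Y$ is strong, and $X\cap Y\in\sS$ if $(X\cup Y)\co$ is strong. In particular, among the members of $\sS$ that avoid a fixed strong set, the intersection of a strong one with any other lies in~$\sS$.

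\begin{lemma}\label{small}
If $X\in\sS$ is not large, it is the disjoint union of two weak sets in~$\sS$. In particular, $d(X,\emptyset)\le1$.
\end{lemma}

\begin{proof}
We may assume that $X$ is strong. Let $X\se W_1\cup W_2$ with $W_1,W_2\in\T$. One of $W_1\sm W_2$ and $W_2\sm W_1$ has connectivity less than~$n$, and so lies in~$\T$. We may therefore assume that $W_1,W_2$ are disjoint. As $X\cup W_i$ is proper, submodularity gives $\lambda(X\cap W_i)\le\lambda(W_i)<n$.
\end{proof}

\begin{lemma}\label{finchar}
If $\T$ is rich, then every strong set has a finite strong subset.
\end{lemma}

\begin{proof}
Suppose $A$ is strong but its finite subsets are weak. As $2^E$ is compact, the closure of $\T$ contains a set $W\supseteq A$. All finite subsets of $W$ are weak, and $\lambda(W)<n$ by~(L2). Since $A$ is strong, $W\co\in\T$.

Let $X\in\sS$ be large with large complement. Then $Z:=X\cap W$ is strong and has finite connectivity. Take $F$ from (L2) for $Z$ and $m=\lambda(Z)$, and take $V\in\T$ containing $F\cap Z$. Then $\lambda(Z\cap V)\ge\lambda(Z)$, so $\lambda(Z\cup V)\le\lambda(V)<n$. As $Z$ is strong, $(Z\cup V)\co\in\T$. But $V$ and $(Z\cup V)\co$ cover~$X\co$, which is large.
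\end{proof}

\begin{lemma}\label{restrict}
Let $Z,Z'$ differ by a shift, and let $Y\in\sS$. If $Y$ and $(Y\cup Z\cup Z')\co$ are strong, then $Y\cap Z$ and $Y\cap Z'$ lie in $\sS$ and differ by a shift.
\end{lemma}

\begin{proof}
Uncross $Y$ with each of the intermediate sets of the shift.
\end{proof}

For $X\in\sS$ with $X\co$ strong, define
\[
X^-:=\bigcap\,\{X'\in\sS: X'\se X\text{ and }X\sm X'\text{ is weak}\},
\]
and write $X^{--}$ for $(X^-)^-$.

\begin{lemma}\label{core}
We have $X^-\in\sS$ and $d(X,X^-)\le1$. If $Y\in\sS$ and $Y\se X$, then $Y^-\se X^-$.
\end{lemma}

\begin{proof}
If $X$ is not large, then $X^-=\emptyset$ and $d(X,\emptyset)\le 1$ by Lemma~\ref{small}. If $X$ is large, the sets $X'$ in the definition are strong. Their finite intersections lie in $\sS$ by uncrossing, and their arbitrary intersections by~(L2). So $X^-$ arises from $X$ by a shift. If $Y$ is weak then $Y^-=\emptyset$. If $Y$ is strong then $Y\cap X'\in\sS$, and hence $Y^-\se X'$, for each~$X'$.
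\end{proof}

\section{The structure of flowers}\label{sec:flowers}

A \emph{ring} is a cyclically ordered partition of $E$ into finitely many strong petals, at least three, all of whose intervals lie in~$\sS$. To \emph{subdivide} a petal of a ring is to replace it by two consecutive petals so that a ring results.

Part (ii) of the next lemma is due to Aikin and Oxley~\cite{AO}, and part (iii) is a form of Elm's theorem that matroids have no infinite daisies~\cite{Elm}. We derive both from (L1)--(L3).

\begin{lemma}\label{rings}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $P$ be a petal of a ring, and let $I$ be a non-empty interval ending just before~$P$, with $I\cup P\ne E$. If $P'\se P$ splits $P$ and $I\cup P'\in\sS$, then $P$ can be subdivided into $P'$ and $P\sm P'$.
\item[\rm(ii)] Every ring is a daisy or an anemone.
\item[\rm(iii)] There is no infinite sequence of daisies each obtained from the previous one by subdividing a petal.
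\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J$ be another interval like~$I$. Then $J\cup P'$ is either $J\cup(I\cup P')$ or $(J\cup P)\cap(I\cup P')$, and lies in $\sS$ by uncrossing. Uncrossing $P$ with $I\cup P'$ gives $P',P\sm P'\in\sS$. Up to complements these are all the new intervals.

(ii) Join two petals by an edge if their union lies in~$\sS$. The resulting graph $G$ contains the cycle of the ring. By uncrossing, the union of any connected set of petals lies in~$\sS$. Suppose $U\in\sS$ is a union of petals but not an interval. Let $J$ be a maximal interval outside~$U$, with neighbouring petals $P$ and~$P'$. Then $P\cup P'=U\cap(P\cup J\cup P')\in\sS$ by uncrossing, so $G$ contains a chord of the cycle. If the ends of a chord in $G$ separate two petals $Q,Q'$ on the cycle, then $G-Q-Q'$ is connected, so $QQ'$ is an edge too. Any two chords of a cycle are linked by a sequence of chords in which consecutive ones intersect in this way. So $G$ is complete, and the ring is an anemone.

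(iii) Suppose there is such a sequence. By K\"onig's lemma there are petals $P_1\supsetneq P_2\supsetneq\cdots$, each one half of the subdivision of its predecessor, and infinitely often the right half, say. We may assume that $P_1$ is a petal of a daisy $\Phi$ in the sequence that has at least four petals. Let $Y_0$ be the petal of $\Phi$ to the right of~$P_1$, and let $Z$ be the union of the petals of $\Phi$ other than $P_1$ and its two neighbours. Let $L_i$ be the part of $P_1$ to the left of~$P_i$. Put $L:=\bigcup L_i$, $S_i:=L\sm L_i$ and $Y:=(P_1\sm L)\cup Y_0$.

Both $S_i\cup Y$ and $S_i\cup Y\cup Z$ are intervals of some daisy in the sequence, so they lie in~$\sS$. As $S_i$ is proper, (L3b) gives $S_i\cup Z\in\sS$ for large~$i$. Uncrossing with $P_1$ gives $P_1\cup Z\in\sS$. But this is not an interval of~$\Phi$.
\end{proof}

\begin{lemma}\label{anemone}
Let $P$ be a petal of an anemone that has a strong petal $O\ne P$. Suppose that $Y\in\sS$ divides~$P$, and that $Y$ and $Y\co$ both contain strong displayed sets. Then replacing $P$ by $P\cap Y$ and $P\sm Y$ yields an anemone.
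\end{lemma}

\begin{proof}
Let $U\se Y$ and $V\se Y\co$ be strong and displayed. By symmetry we may assume that $O\cap U=\emptyset$. Replacing $Y$ by $Y\sm(V\cup O)$, which lies in $\sS$ by uncrossing, we may assume that $Y$ avoids~$O$. Partition $O\co$ into strong displayed sets $A,B,C$ with $P\se C$, and put $Z:=P\cap Y$.

By uncrossing, $\sS$ contains $Y\cup A=Y\cup(U\cup A)$, and then $A\cup Z=(Y\cup A)\cap(A\cup P)$. For every displayed $W\se(P\cup O)\co$ it therefore contains $W\cup A\cup Z$, and then
\[
W\cup Z=(W\cup A\cup Z)\cap(W\cup P).
\]
It also contains $A\cup O\cup Z$. The complement of this last set avoids~$O$, contains~$B$, and meets $P$ in $P\sm Z$. Repeating the argument with it in place of~$Y$, we get $W\cup(P\sm Z)\in\sS$ for the same sets~$W$. Up to complements these are all the new unions.
\end{proof}

Let $Q$ be a proper set displayed by a flower~$\Phi$. If $\Phi$ is a daisy, call it \emph{saturated at} $Q$ if no petal in $Q\co$ can be subdivided. If $\Phi$ is an anemone, call it \emph{saturated at} $Q$ if it displays every $Y\in\sS$ that avoids $Q$ and contains a strong displayed set.

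\begin{lemma}\label{saturate}
Let $\Phi_0$ be a ring.
\begin{enumerate}
\item[\rm(i)] For any petal~$O$, we can refine $\Phi_0$ to a flower that has $O$ as a petal and is saturated at~$O$.
\item[\rm(ii)] If $\Phi_0$ displays a set $X$ with $d(X,\emptyset),d(X,E)\ge2$, we can refine it to a flower that is saturated at every proper displayed set.
\end{enumerate}
If the resulting flower is a daisy, it arises from $\Phi_0$ by subdivisions.
\end{lemma}

\begin{proof}
As long as the ring is a daisy, subdivide petals, sparing $O$ in case~(i). By Lemma~\ref{rings} this ends with a daisy as required or with an anemone. The common refinement of a chain of anemones is an anemone, by~(L2). So by Zorn's lemma we can refine our anemone maximally, again sparing $O$ in case~(i). Now apply Lemma~\ref{anemone}. In case~(ii) it applies to every petal, because each of $X$ and $X\co$ contains a strong petal: a union of weak petals is within one shift of~$\emptyset$.
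\end{proof}

\begin{lemma}\label{conform}
Let $\Phi$ be saturated at~$Q$, and let $Y\in\sS$ avoid~$Q$.
\begin{enumerate}
\item[\rm(i)] If $\Phi$ is an anemone and some displayed set splits~$Y$, then $Y$ is displayed.
\item[\rm(ii)] If $Y$ splits a petal~$P$, then $Y\sm P=W_1\cup W_2$ for weak sets $W_1,W_2$ such that $Y\sm W_1$, $Y\sm W_2$ and $Y\cap P$ lie in~$\sS$. In particular, $d(Y,Y\cap P)\le1$.
\item[\rm(iii)] If $Y$ splits no petal, then it is within $4$ shifts of a displayed set.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X:=Q\co$. By Lemma~\ref{small} we may assume in (iii) that $Y$ is large. In all cases, then, $Y$ is strong, so its intersections with displayed subsets of $X$ lie in~$\sS$.

Suppose first that $\Phi$ is an anemone. If a displayed set $U\se X$ splits~$Y$, then $Y\cup U$ and $Y\cup(X\sm U)$ lie in $\sS$ by uncrossing. By saturation they are displayed, and hence so is their intersection~$Y$. This proves~(i). In (ii), $Y$ is not displayed, so $Y\sm P$ is weak by~(i). In (iii), we may assume that $Y$ is not displayed. If $Y\cap P$ is strong for some petal~$P$, then $Y\sm P$ and $P\sm Y$ are weak, so $d(Y,P)\le2$. Otherwise the sets $Y\cap P$ define a shift from $Y$ to~$\emptyset$.

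Now let $\Phi$ be a daisy. Let $P_1,\dots,P_m$ be its petals in~$X$, in order, and put $I_j:=P_1\cup\dots\cup P_j$. For (ii), let $P=P_j$. If $Y\cap I_{j-1}$ were strong, then $I_{j-1}\cup(Y\cap P)=(Y\cup I_{j-1})\cap I_j$ would lie in~$\sS$, and $P$ could be subdivided by Lemma~\ref{rings}\,(i). So $W_1:=Y\cap I_{j-1}$ is weak, and by symmetry so is $W_2:=Y\sm I_j$.

For (iii), let $a$ be least with $Y\cap I_a$ strong, and let $b$ be greatest with $Y\sm I_{b-1}$ strong. Then $Y\cap I_{a-1}$ and $Y\sm I_b$ are weak. As $Y$ is large, $a\le b$. With $J:=I_b\sm I_{a-1}$ we have $d(Y,Y\cap J)\le1$. If $a=b$, then $Y\cap J$ differs from $\emptyset$ or from $P_a$ by a weak set. So assume that $a<b$, and put $K:=I_{b-1}\sm I_a$. We show that
\begin{equation}\label{middle}
K\sm Y\text{ is weak.}
\end{equation}
By uncrossing, $\sS$ contains $Y\cup I_a$, then $Y\cup I_a\cup(X\sm I_{b-1})$, and hence its complement $Q\cup(K\sm Y)$. If $K\sm Y$ were strong, uncrossing with $K$ would give $Q\cup K\in\sS$, although this is not an interval. This proves~\eqref{middle}.

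By uncrossing, the strong sets
\[
L:=(Y\cup I_{b-1})\cap I_b\quad\text{and}\quad L':=(Y\cup(X\sm I_a))\sm I_{a-1}
\]
lie in~$\sS$. Their intersection is $(Y\cap J)\cup K$, which differs from $Y\cap J$ by a weak set. As $Y$ splits no petal, $L$ differs by a weak set from some $U\in\{I_{b-1},I_b\}$, and $L'$ from some $U'\in\{X\sm I_a,X\sm I_{a-1}\}$. So
\[
Y,\quad Y\cap J,\quad L\cap L',\quad U\cap L',\quad U\cap U'
\]
is a sequence of shifts that ends in an interval.
\end{proof}

\section{Constructing a decomposition tree}\label{sec:tree}

In this section we prove Proposition~\ref{single}. We may assume that some $X\in\sS$ has distance at least 2 from both $\emptyset$ and~$E$, as otherwise the one-node tree will do. By Lemma~\ref{small}, $X$ and $X\co$ are large. So $\T$ is rich, and Lemma~\ref{finchar} applies.

\subsection{The root edge}

This is the only step that needs robustness.

\begin{lemma}\label{root}
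There is a proper set $O\in\sS$ such that every $Y\in\sS$ is within $5$ shifts of a set nested with~$O$.
\end{lemma}

\begin{proof}
Let $X$ be as above. By uncrossing we have the following, for all $Y\in\sS$ and all proper $Q\in\sS$.
\begin{equation}\label{avoid}
\parbox{0.85\textwidth}{If exactly one of $Q\cap Y$ and $Q\sm Y$ is strong, then $Y$ or $Y\co$ is within one shift of a set that avoids~$Q$.}
\end{equation}
In particular, this applies with $Q=X$ or $Q=X\co$ unless all four quadrants of $X$ and $Y$ are strong.

Suppose they are all strong. Call a quadrant $Q\se X$ \emph{slack} if there is $X'\in\sS$ with $X\sm Q\se X'\se X$ such that $Q\cap X'$ and $Q\sm X'$ are weak. Define slack quadrants in $X\co$ likewise. If a quadrant is slack, say $X\sm Y$, then $Y$, $Y\cup X'$, $Y\cup X$ is a sequence of shifts, by uncrossing. So we can take $O=X$, unless there is some $Y_0\in\sS$ whose quadrants with $X$ are all strong and not slack. These quadrants then form a ring $(A,B,C,D)$ with $X=A\cup B$. Refine it to a flower $\Phi$ by Lemma~\ref{saturate}\,(ii). We claim that for every $Y\in\sS$,
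\begin{equation}\label{either}
\parbox{0.85\textwidth}{either $\Phi$ displays~$Y$, or \eqref{avoid} applies with one of $X,X\co,A,B,C,D$ as~$Q$.}
\end{equation}

Suppose that \eqref{avoid} does not apply. Then $Y$ splits $X$ and~$X\co$, and it cuts each of $A,B,C,D$ into two strong or two weak sets. By robustness it splits one of them, by symmetry~$D$. Uncrossing gives $X\cup Y\in\sS$, and then $X\cup(C\cap Y)=(X\cup Y)\sm D\in\sS$. Likewise $X\cup(C\sm Y)\in\sS$. As $C$ is not slack, it follows that $Y$ splits $C$ too.

Let $Z$ be $C\cap Y$ or $C\sm Y$. Then $\sS$ contains $B\cup Z=(X\cup Z)\cap(B\cup C)$ and $D\cup Z=(X\cup(C\sm Z))\co$, and hence their union $B\cup D\cup Z$. Intersecting these unions for the two choices of $Z$ gives $B\cup D\in\sS$. So $\Phi$ is an anemone. Now $Y\sm D\in\sS$ avoids $D$ and is split by~$C$, so it is displayed by Lemma~\ref{conform}\,(i). Similarly $Y\sm C$ is displayed, and hence so is~$Y$. This proves~\eqref{either}.

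By \eqref{either} and Lemma~\ref{conform}, every $Y\in\sS$ or its complement is within 5 shifts of a displayed set or of a subset of a petal. Such sets are nested with every petal. So any strong petal can serve as~$O$, and there is one since $d(X,\emptyset)\ge2$.
\end{proof}

\subsection{The recursion}

Let $X\in\sS$ be proper. A \emph{bisection} of $X$ is a partition of $X$ into two strong sets in~$\sS$. We define the \emph{pieces} of $X$ according to three types.
\begin{enumerate}
\item[(1)] \emph{$X$ has a bisection $(X_1,X_2)$ such that both $X_1$ and $X_2$ meet~$X^{--}$.} Choose one, and refine the ring $(X_1,X_2,X\co)$ to a flower $\Phi_X$ that has $X\co$ as a petal and is saturated at~$X\co$. The pieces are the strong petals of $\Phi_X$ in~$X$.
\item[(2)] \emph{$X$ is not of type 1, and $X^-\ne X$.} The only piece is $X$ itself.
\item[(3)] \emph{$X$ is not of type 1, and $X^-=X$.} Then $X$ has no bisection. The pieces are the maximal strong sets in $\sS$ that are strictly contained in~$X$.
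\end{enumerate}
The \emph{children} of $X$ are those sets~$P^-$, for pieces~$P$, that are strong. They are strictly contained in~$X$, and by Lemma~\ref{core} they are subsets of~$X^-$.

\begin{claim}\label{type3}
The children of $X$ are disjoint. If $X$ has type 3, every strong $Y\in\sS$ with $Y\subsetneq X$ lies in a piece.
\end{claim}

\begin{proof}
We may assume that $X$ has type~3. For every strong $Y\in\sS$ with $Y\subsetneq X$, the set $X\sm Y$ is strong because $X^-=X$. As $X$ has no bisection, $\lambda(X\sm Y)>n$. Let $F_Y$ be a finite set witnessing this as in~(L2).

For the second assertion it suffices, by Zorn's lemma, to show that no chain of such sets $Y$ has union~$X$. If one does, choose $Y_1\se Y_2\se\cdots$ from it with $F_{Y_i}\cap X\se Y_{i+1}$, and put $U:=\bigcup Y_i$. Then $\lambda(U\sm Y_i)>n$ for all~$i$. This contradicts (L3a) for the sets $U\sm Y_i$ and~$U\co$.

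Now let $P,Q$ be distinct pieces. Suppose $P\cap Q$ is strong. Then $P\cup Q\in\sS$, so $P\cup Q=X$ by maximality. As $P\sm Q=X\sm Q$ is strong, uncrossing gives $X\sm P=Q\sm P\in\sS$, a contradiction. So $P\cap Q$ is weak. If $Q^-$ is strong, then so is $Q\sm P$, as otherwise $Q^-\se P\cap Q$. Uncrossing then gives $P\sm Q\in\sS$, and so $P^-\se P\sm Q$.
\end{proof}

\begin{claim}\label{nosplit}
If $X$ has type 1 and $(Y,Z)$ is any bisection of~$X$, then $Y$ splits no petal of~$\Phi_X$.
\end{claim}

\begin{proof}
Suppose that $Y$, and hence~$Z$, splits a petal~$P$. Then $P\cup Y\in\sS$. Write $Z\sm P=W_1\cup W_2$ as in Lemma~\ref{conform}\,(ii). By uncrossing, $X\sm W_i=(P\cup Y)\cup(Z\sm W_i)\in\sS$. So $X^-\se P\cup Y$. In the same way, Lemma~\ref{conform}\,(ii) for $Y$ gives $(P\cup Y)^-\se P$. Thus $X^{--}\se P$ by Lemma~\ref{core}. But $P$ lies in $X_1$ or in~$X_2$, and both of these meet~$X^{--}$.
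\end{proof}

\begin{claim}\label{ray}
If $Z_1,Z_2,\dots$ is an infinite sequence in which each set is a child of its predecessor, then $Z:=\bigcap Z_i$ is empty.
\end{claim}

\begin{proof}
Put $S_i:=Z_i\sm Z$. We have $Z\in\sS$, and by (L3a) we can fix $i$ with $S_i\in\sS$. If $Z$ is weak, then $Z\se Z_{i+1}\se Z_i^-\se S_i$, so $Z=\emptyset$.

Suppose that $Z$ is strong. Every $S_j$ is strong, since otherwise $Z_{j+1}\se Z_j^-\se Z$ although the sequence decreases strictly. So $(S_i,Z)$ is a bisection of~$Z_i$. Both its sets meet~$Z_{i+2}$, and $Z_{i+2}\se Z_{i+1}^-\se Z_i^{--}$. Hence $Z_i$ has type~1. But $S_i$ splits the petal that contains $Z_{i+1}=S_{i+1}\cup Z$, contrary to Claim~\ref{nosplit}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{single}]
Take $O$ from Lemma~\ref{root}. The nodes of our tree are $O$, $O\co$ and all their descendants. Join $O$ to~$O\co$, and join each node to its children. Let the part at a node $X$ consist of the elements of $X$ that lie in no child of~$X$. By Claims~\ref{type3} and~\ref{ray}, the parts partition~$E$, and the branches at $X$ are $X\co$ and the children of~$X$. We let each node $X$ of type~1 carry~$\Phi_X$.

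By Lemma~\ref{root} and symmetry, it remains to show that
\begin{equation}\label{seven}
\text{every $Y\in\sS$ with $Y\se O$ is within 7 shifts of a displayed set.}
\end{equation}
We may assume that $Y$ is large. Starting at~$O$, keep passing to a child $X$ with $Y\sm X$ weak for as long as possible. This stops, since by Claim~\ref{ray} a finite strong subset of $Y$ would eventually lie outside~$X$. Let $X$ be the last node. Then $Y\cap X$ is a strong set in~$\sS$, and $d(Y,Y\cap X)\le1$.

By Lemma~\ref{conform} for type~1 and Claim~\ref{type3} for type~3, either $Y\cap X$ is within 4 shifts of a displayed set, or $X$ has a piece $P$ such that $Y\cap P$ is strong and within one shift of $Y\cap X$. Assume the latter, and put $X':=P^-$ and $Y':=Y\cap X'$. By Lemma~\ref{restrict}, $d(Y,Y')\le3$.

If $Y'$ or $X'\sm Y'$ is weak, one more shift takes $Y'$ to $\emptyset$ or to a child~$X'$. So assume that both are strong. Then $X'$ is a child of~$X$, and $Y\sm X'$ is strong by the choice of~$X$. Uncrossing shows that $(Y',X'\sm Y')$ is a bisection of~$X'$.

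If $X'$ has type~1, then $Y'$ is within 4 shifts of a displayed set, by Claim~\ref{nosplit} and Lemma~\ref{conform}\,(iii). If not, then $Y'\cap(X')^{--}$ is either $\emptyset$ or $(X')^{--}$. This set is within 2 shifts of $Y'$ by Lemma~\ref{restrict}, and $(X')^{--}$ is within 2 shifts of~$X'$. This proves~\eqref{seven}.
\end{proof}

\section{Irredundancy and uniqueness}\label{sec:unique}

\subsection{Ordering the equivalence classes}

For non-trivial $X,Y$ write $X\le Y$ if $X'\se Y'$ for some $X'\sim X$ and $Y'\sim Y$. Thus $X$ and $Y$ cross if and only if neither $X$ nor $X\co$ is $\le$ one of $Y,Y\co$. Non-trivial sets are proper and large, by Lemma~\ref{small}.

\begin{lemma}\label{follow}
Let $Z_0,\dots,Z_r$ be a sequence of shifts with $Z_i\co$ strong for $i<r$. If $Y\in\sS$, $Y\se Z_0$ and $Y\not\sim\emptyset$, then the sets $Y\cap Z_0\cap\dots\cap Z_i$ form a sequence of shifts. In particular, $Z_r$ is strong.
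\end{lemma}

\begin{proof}
Use induction on~$i$. The current set is equivalent to~$Y$, so it is strong. If $Z_{i+1}\supseteq Z_i$ it does not change, and otherwise Lemma~\ref{restrict} applies.
\end{proof}

\begin{lemma}\label{order}
Let $X,Y$ be non-trivial.
\begin{enumerate}
\item[\rm(i)] Every $Z\in\sS$ with $X\se Z\se Y$ is non-trivial. If $X\sim Y$ then $Z\sim Y$.
\item[\rm(ii)] $X\le Y$ if and only if $X\cap Y\in\sS$ and $X\cap Y\sim X$.
\item[\rm(iii)] The relation $\le$ induces a partial order on the non-trivial equivalence classes, which is reversed by complementation. We never have $X\le X\co$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $Z$ is trivial, follow a sequence of shifts from $Z$ to the first set that is not proper. That set is strong, by Lemma~\ref{follow} applied to~$X$. So is its complement, by the same lemma applied to~$Y\co$. This is a contradiction. If $Z_0,\dots,Z_r$ is a sequence of shifts from $Y$ to~$X$, then by Lemma~\ref{follow} both $Y$ and $Z$ are equivalent to $Z_0\cap\dots\cap Z_r$.

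(ii) Let $X\sim X'\se Y'\sim Y$. Apply Lemma~\ref{follow} to $X'$ along a sequence from $X'$ to~$X$, and then to the resulting set along a sequence from $Y'$ to~$Y$. This gives a subset of $X\cap Y$ equivalent to~$X$. Likewise $(X\cup Y)\co$ contains a set equivalent to~$Y\co$, so it is strong. Hence $X\cap Y\in\sS$, and $X\cap Y\sim X$ by~(i). The converse is clear.

(iii) If $X\le Y\le X$ then $X\sim X\cap Y\sim Y$. If $X\le Y\le Z$ then $X\le Y\cap Z$, so $X\sim X\cap Y\cap Z\se Z$. And $X\le X\co$ would give $X\sim\emptyset$.
\end{proof}

In a complete decomposition, \eqref{nested} shows that all non-trivial sides of $\T$-edges, and all non-trivial petals of $\T$-flowers, are good. It also shows that every non-trivial set that is not good is equivalent to one of two crossing sets displayed by the same flower.

\begin{lemma}\label{locate}
Suppose that the $\T$-flower at a node $u$ displays a non-trivial set $Y$ that is not good, and that $X$ is a good side of an edge with $Y\le X$. Then $X$ is the side towards~$u$.
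\end{lemma}

\begin{proof}
Otherwise $X$ lies within a petal. Then either $X\se Y$, and $Y\sim X$ is good, or $X\se Y\co$, and $Y\le Y\co$. Both are impossible.
\end{proof}

\subsection{Reducing a decomposition}

If the flower at a node $v$ displays a proper set~$X$, we can \emph{detach} $X$ from~$v$: we give $v$ a new neighbour, and move $R_v\cap X$ and the branches contained in $X$ to that neighbour. The new edge has sides $X$ and~$X\co$. Any family of disjoint sets can be detached simultaneously. When edges are contracted, a flower remains a flower at its new node, since every branch there lies in a branch at the old node.

\begin{proof}[Proof of Proposition~\ref{reduce}\,{\rm(i)}]
Delete every flower that has a petal whose complement is not large. Detach all large petals of the remaining flowers. Then contract every edge that has a side which is not large. Each set that is no longer displayed, or its complement, is not large, and hence is within one shift of~$\emptyset$. No two remaining flowers end up at the same node. Indeed, if the side towards $u$ of some edge is not large, then the other side lies in a petal of any flower at~$u$, so that flower was deleted. Both (T1) and (T2) now hold.
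\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce}\,{\rm(ii)}]
We first modify each flower $\Phi$ so that every good set it displays becomes equivalent to a side of an edge, while the decomposition stays complete.

\smallskip\noindent\emph{Daisies.} Suppose that $\Phi$ displays a good set $X$ such that $X$ and $X\co$ each contain at least two petals. Detach~$X$. Give the two nodes the daisies obtained from $\Phi$ by merging the petals in~$X$ and those in~$X\co$, respectively. If $Y$ is non-trivial and displayed by~$\Phi$, then up to complements $Y\le X$. So $Y$ is equivalent to $Y\cap X$, which one of the new daisies displays. These have fewer petals than~$\Phi$, so we can repeat this until it is no longer possible. Finally, detach all good petals.

\smallskip\noindent\emph{Anemones.} Let $\hat\Phi$ be a maximal anemone refining~$\Phi$. For $X$ displayed by~$\Phi$, let $s(X)$ be the set of strong petals of $\hat\Phi$ in~$X$. Then $X\sim\bigcup s(X)$. We claim that, for non-trivial $X,Y$ displayed by~$\Phi$,
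\begin{equation}\label{sorder}
X\le Y\iff s(X)\se s(Y).
\end{equation}
The implication from right to left is clear. Suppose that $X\le Y$ and $P\in s(X)\sm s(Y)$. By Lemmas~\ref{order} and~\ref{follow}, there is a decreasing sequence of shifts from $X$ to a non-trivial set $Z\se X\cap Y$. Consider any $Z'\in\sS$ with $Z\se Z'\se X$. The set $Z'\cup(X\cap Y)$ lies in $\sS$ by uncrossing; it contains $X\cap Y$ and avoids~$X\co$. As $s(X\co)\ne\emptyset$, Lemma~\ref{anemone} and the maximality of $\hat\Phi$ show that it does not divide~$P$. So $Z'$ does not divide~$P$ either. But some shift in our sequence involves a weak set that meets~$P$, and moving only this weak set gives a set $Z'$ that does divide~$P$. This proves~\eqref{sorder}.

If $\Phi$ displays a good set~$X$, then $X$ or $X\co$ is $\le$-minimal among the non-trivial sets displayed by~$\Phi$. For otherwise there are such sets $Y_1\se X\se Y_2$, neither equivalent to~$X$. Then $Y_1\cup(Y_2\sm X)$ is non-trivial by Lemma~\ref{order}\,(i), and crosses $X$ by~\eqref{sorder}.

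For each pair of complementary good classes that $\Phi$ displays, choose one such minimal set~$X_\alpha$. Since $X_\alpha$ is good and minimal, \eqref{sorder} shows that $s(X_\alpha)\se s(Y)$ or $s(X_\alpha)\se s(Y\co)$ for every non-trivial displayed~$Y$. In particular the sets $s(X_\alpha)$ are pairwise disjoint. Replacing each $X_\alpha$ by the equivalent set $X_\alpha\sm\bigcup_{\beta\ne\alpha}X_\beta$, we may assume that the $X_\alpha$ are disjoint. Every non-trivial displayed $Y$ is then equivalent to a displayed set that divides no~$X_\alpha$, because we can make it so without changing~$s(Y)$. Detach all the~$X_\alpha$, and merge the petals within each of them. If the merged partition displays two crossing sets, their four quadrants are strong, and it is an anemone. If not, we delete it in the next step.

\smallskip\noindent\emph{Contraction.} Every good set is now equivalent to a side of an edge. Delete all flowers that display no two crossing sets. Keep one edge for each pair of complementary good classes, and contract all other edges. Completeness is preserved, and (I1) and (I2) hold.

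We check that no two flowers, at $u$ and $u'$ say, end up at the same node. Let $X$ be the side towards $u$ of an edge between them. The flowers display non-trivial sets $Y\se X$ and $Y'\se X\co$ that are not good. So $X$ is non-trivial by Lemma~\ref{order}\,(i), and hence good. By Lemma~\ref{locate}, the edge kept for the class of $X$ separates $u$ from~$u'$.

It remains to verify (T2), as (T1) follows from~(I1). Let $P\not\sim\emptyset$ be a petal of the flower at~$u$. This flower displays a non-trivial set $Y\se P\co$ that is not good. If $P$ were trivial, we could follow a sequence of shifts from $P\co$ to the first set that is not proper. That set is strong by Lemma~\ref{follow}, so its complement is weak and $P\sim\emptyset$. Thus $P$ is non-trivial, and hence good. So $P\co$ is equivalent to a side of an edge, and by Lemma~\ref{locate} this is the side towards~$u$.
\end{proof}

\subsection{Uniqueness}

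\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)}]
In a complete and irredundant decomposition the sides of $\T$-edges are good, and by (I2) every good set is equivalent to one of them. By (I1) and Lemma~\ref{order}\,(iii), the oriented $\T$-edges thus correspond bijectively to the good classes.

Consider two distinct $\T$-edges, with sides $X$ and $Y$ facing away from each other. Then $X\le Y\co$. None of the other three relations can hold: $X\le Y$ or $Y\le X$ would give $X\le X\co$ or $Y\le Y\co$, and $X\co\le Y$ would give $X\sim Y\co$. So the natural partial order on the oriented edges of the contracted tree coincides with $\le$ on the good classes. This order, together with inversion, determines the tree: two distinct oriented edges have the same head if and only if one is an immediate predecessor of the inverse of the other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{kconn}]
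Existence follows from Propositions~\ref{single} and~\ref{reduce}, and uniqueness has just been shown. Let $v$ be a node without a flower, and let $X$ be non-trivial and divide no branch at~$v$. By completeness, $X$ or its complement is equivalent to a subset of a branch~$W$; say $X\le W$. Since $W\se X\co$ would give $X\le X\co$, we have $W\se X$. So $X\sim W$.
\end{proof}

\section{Combining the tangles}\label{sec:combine}

In this section $M$ is connected and all tangles are robust. The \emph{truncation} of a tangle $\T$ to a lower order $\ell$ is the tangle $\{X\in\T:\lambda(X)<\ell-1\}$.

\begin{lemma}\label{stay}
Let $\T$ be a rich tangle of order~$k$. Suppose that $X'$ arises from $X$ by a shift all of whose sets $X\triangle W$ have connectivity less than $k-1$. Then $X\in\T$ if and only if $X'\in\T$. In particular, two sets that are equivalent for a truncation of $\T$ lie both in $\T$ or both outside~$\T$.
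\end{lemma}

\begin{proof}
By taking complements, it suffices to show that $X\in\T$ implies $X'\in\T$. Moving a single weak set preserves membership in~$\T$, since no three members of $\T$ cover~$E$. So $X\triangle W\in\T$ for the union $W$ of every finite subfamily. Thus all finite subsets of $X'$ are weak, and $X'\in\T$ by Lemma~\ref{finchar}.
\end{proof}

We prove Theorems~\ref{main}\,(i) and~\ref{bounded} by the same induction on~$k$, starting with the one-node tree for $k=1$. We maintain in addition that the decomposition is tidy for all tangles, and that only rich tangles have edges or flowers. If a tangle is not rich, nothing needs to be displayed for it, by Lemma~\ref{small}.

So let $\D$ be the decomposition for $k-1$. For either theorem, it is complete for all tangles of order less than~$k$.

\begin{claim}\label{away}
Let $\T$ be a rich tangle, $\R$ a truncation of~$\T$, and $\Phi$ an $\R$-flower of $\D$ at a node~$u$. Then $\Phi$ has a petal $P\notin\T$, and some $\R$-edge has its side away from $u$ equivalent to $P$ for~$\R$.
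\end{claim}

\begin{proof}
If all petals lay in~$\T$, then Lemma~\ref{stay} would give $E\in\T$, by one shift for an anemone and by finitely many for a daisy. A petal $P\notin\T$ is not equivalent to $\emptyset$ for~$\R$, again by Lemma~\ref{stay}. So (T2) applies.
\end{proof}

\begin{claim}\label{distinguish}
Let $\T,\T'$ be rich tangles of order at most~$k$ such that $X\in\T$ and $X\co\in\T'$ for some~$X$. Then some edge of $\D$ has one side in $\T$ and the other in~$\T'$.
\end{claim}

\begin{proof}
Choose $X$ with $m:=\lambda(X)$ minimum. Then $m\ge1$ as $M$ is connected, and $\T,\T'$ have the same truncation $\R$ to order $m+1<k$. By Lemma~\ref{stay} and completeness, we may assume that $X$ is displayed for~$\R$. If it is a side of an edge, we are done. Otherwise an $\R$-flower displays~$X$. The petal $P\notin\T$ from Claim~\ref{away} does not lie in~$X$. So $P\se X\co$, and $P\in\T'$. By Lemma~\ref{stay}, the edge from Claim~\ref{away} is as required.
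\end{proof}

\begin{claim}\label{sink}
For every rich tangle $\T$ of order $k$ there is a node $v_\T$ of $\D$ all of whose branches lie in~$\T$. It carries no flower, and distinct tangles have distinct nodes.
\end{claim}

\begin{proof}
Direct each edge of $\D$ away from its side in~$\T$. Along an infinite directed path these sides would increase and exhaust~$E$, contrary to Lemma~\ref{finchar}. So there is a sink~$v_\T$. For every edge, the side away from $v_\T$ lies in~$\T$. Hence distinct tangles have distinct nodes, by Claim~\ref{distinguish}.

Suppose that $v_\T$ carries a $\T'$-flower. By Claim~\ref{away} and Lemma~\ref{stay}, $\T'$ is not a truncation of~$\T$. So Claim~\ref{distinguish} gives an edge whose side towards $v_\T$ lies in~$\T'$. Its other side lies within a petal, and the complement of this petal is then weak for~$\T'$. No flower has such a petal.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}\,{\rm(i)} and~\ref{bounded}]
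Let $\T$ be a rich tangle of order~$k$, and let $v:=v_\T$. We first move all separations off the branches at~$v$, by an uncrossing argument of a kind familiar from trees of tangles~\cite{GGW}.

Each branch $W$ at $v$ is a side of a $\T'$-edge, for some $\T'$ of order $\lambda(W)+1$. Every subset of $W$ of smaller connectivity lies in~$\T'$, and $W$ is large for $\T'$ by~(T1). So for every set~$X$,
\[
\lambda(W\cap X)\ge\lambda(W)\quad\text{or}\quad\lambda(W\sm X)\ge\lambda(W).
\]
By submodularity, adding $W$ to $X$ in the first case, or deleting it in the second, does not increase the connectivity of~$X$. Let $\rho(X)$ be obtained from $X$ by adding all branches of the first kind and then deleting all others. The branches are disjoint, so by induction and (L2) all intermediate sets have connectivity at most~$\lambda(X)$. The branches are weak for~$\T$. Hence $d(X,\rho(X))\le2$ for all $X\in\sS(\T)$, and $\rho(X)\in\T$ for all $X\in\T$ by Lemma~\ref{stay}.

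Now identify each branch at $v$ to a single element. The function induced by $\lambda$ on the resulting set satisfies (L1)--(L3), and the members of $\T$ that divide no branch form a robust tangle of it. A set that divides no branch is weak for this tangle if and only if it is weak for~$\T$, because if it lies in $X\in\T$ then it lies in~$\rho(X)$. So Proposition~\ref{single} yields a decomposition of $M$ for $\T$ in which no displayed set divides a branch at~$v$, and every set in $\sS(\T)$ is within $14$ shifts of a displayed set. Apply Proposition~\ref{reduce} to it in~$M$, using (i) for Theorem~\ref{bounded} and (ii) for Theorem~\ref{main}. Call the result~$\D_\T$.

Every branch at $v$ lies in a single part of~$\D_\T$, and in a single petal of each of its flowers. Replace $v$ by the tree of~$\D_\T$, with its parts intersected with~$R_v$, and attach each old edge at $v$ to the node whose part contained its branch. By Claim~\ref{sink} this can be done for all $\T$ at once, and no flower of $\D$ is affected. All old and new edges keep their sides. So we obtain a decomposition with flowers that has the required properties for all tangles of order at most~$k$.
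\end{proof}

\section{Two examples}\label{sec:sharp}

The need for a condition such as robustness is known from the finite theory~\cite{OSW,CW}. For completeness we verify that `eight' cannot be replaced by `seven', and that this is so for either theorem.

Let $M=AG(3,2)$, and let $\T$ be the tangle of order~3 formed by the sets of size at most~1. No seven members cover~$E$. The 14 planes lie in~$\sS$, but no set of size 3 or 5 does. So each plane is equivalent only to itself, and any two non-parallel planes cross. By~\eqref{nested}, a complete decomposition would display all the planes by one flower. Its petals would be singletons, so it would be an anemone. But then the sets of size 3 would lie in~$\sS$.

Our second example explains the definition of a shift.

\begin{proposition}
There is a 3-connected matroid in which no decomposition with flowers displays every set in $\sS(\T_3)$ up to a finite symmetric difference.
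\end{proposition}

\begin{proof}
Let $M$ be the rank-3 matroid of the real affine plane. Then $\sS$ consists of the collinear sets and their complements. Suppose that for every line $L$ some displayed set $L'$ differs from $L$ in only finitely many points. Then $L'\se L$.

If $L_1'$ and $L_2'$ meet, for distinct lines $L_1,L_2$, then by~\eqref{nested} one flower displays both. Their common point is a weak petal, so this flower is an anemone. This is impossible, since $L_1'\cup L_2'\notin\sS$. So the sets $L'$ are disjoint.

Take distinct parallel lines $L_1,L_2,\dots$, and a line $L$ that is not parallel to them and avoids the countable set $\bigcup(L_i\sm L_i')$. Then $L'$ omits all the infinitely many points in which $L$ meets the~$L_i$, a contradiction.
\end{proof}

\end{document}
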